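\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mlr}{\mathrm{MLR}}
\newcommand{\lay}{\mathrm{LAY}}
\newcommand{\CN}{\mathrm{C}_\mathbb{N}}
\newcommand{\orn}{\operatorname{Ornstein}}
\newcommand{\sinai}{\operatorname{Sinai}}
\newcommand{\ins}{\operatorname{Ins}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}

\begin{document}

\title{Layerwise computability and Ornstein's isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
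We determine when Ornstein's isomorphism theorem holds for layerwise computable maps: the computable finite-alphabet B-processes of a given entropy are all layerwise computably isomorphic if and only if that entropy is computable. The theorems of Ornstein and Sinai both have the Weihrauch degree of $\lim$. We also give a computable B-process for which they fail even if the image of a point is merely required to be Turing reducible to the point.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Ornstein's isomorphism theorem} \cite{ornstein70,ornsteinbook} says that entropy classifies the B-processes, i.e.~the stationary codings of independent processes, up to isomorphism. Its companion, the factor theorem of \name{Sinai} \cite{sinai}, says that an ergodic process can be coded onto any independent process whose entropy is not larger. The maps these theorems provide are in general only measurable.

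The effective analogue of a measurable map is a \emph{layerwise computable} one, in the sense of \name{Hoyrup} and \name{Rojas} \cite{hoyrup1,hoyrup2}. \name{Ghosh}, \name{Nandakumar} and \name{Pal} \cite{ghosh} obtained a layerwise version of Ornstein's theorem for computable mixing Markov chains by effectivizing the finitary codes of \name{Keane} and \name{Smorodinsky} \cite{keane}. General B-processes admit no finitary codes, and to our knowledge the general question has remained open: are two computable B-processes of equal entropy always layerwise computably isomorphic?

We answer this question for finite alphabets. If the common entropy is computable, they are (Theorem \ref{theo:positive}). For every other value that the entropy can take, there are two computable B-processes such that each isomorphism between them computes this value (Corollary \ref{corr:dichotomy}). This also yields the Weihrauch degrees of the theorems of Ornstein and Sinai. The positive result covers renewal processes with heavy tails and ergodic automorphisms of tori. In the last section we show that the general statement cannot be rescued by allowing finitely many mind changes, or even an algorithm depending on the point.

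The negative results rest on an idea of \name{Pauly}, \name{Fouch\'e} and \name{Davie} \cite{pfd}. To prove an operation Weihrauch-complete for layerwise computability, they copy a random sequence and insert a finite block whenever a new number is enumerated. The sequence stays random, yet the value of the operation reveals a bound for the enumeration. We perform such insertions on a stationary process, at a positive density of places. Our blocks look typical through short windows, which keeps the process computable, but they carry no entropy.

Related constructions have served other purposes. \name{V'yugin} \cite{vyugin} coded halting information into a non-ergodic stationary measure, and \name{Shields} and \name{Weiss} \cite{shieldsweiss} hid losses of entropy at long scales to rule out redundancy rates for B-processes. \name{Gabor} \cite{gabor} showed that Sinai's theorem fails for finitary codes.

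\section{Background}
We collect what we need from ergodic theory and computability. The book \cite{shields} covers entropy, the $\bar d$-distance and B-processes, and \cite{handbook} covers represented spaces and Weihrauch reducibility.

\subsection{Processes and codes}
An \emph{alphabet} $A$ is a finite set or $\{0,1\}^\N$. We write $a|k$ for the first $k$ bits of $a \in \{0,1\}^\N$, and set $a|k = a$ in a finite alphabet. A \emph{process} is a Borel probability measure $\mu$ on $A^\Z$ invariant under the shift $S$. We also use the word for a random sequence with such a law. The law of $n$ consecutive symbols is $\mu^{(n)}$.

A \emph{code} is a measurable map $f : A^\Z \to B$ into an alphabet. It induces $\bar f : A^\Z \to B^\Z$ via $\bar f(x)_i = f(S^ix)$, and $f_*\mu$ is the image of $\mu$ under $\bar f$. A code is \emph{finite} if $B$ is finite and $f$ is continuous. It has \emph{radius} $r$ if it depends only on $x_{-r},\ldots,x_r$. For finite $B$, the codes form a complete space under $d_\mu(f,g) = \mu(f \neq g)$, in which the finite codes are dense. We call $f$ a \emph{factor map} from $\mu$ to $\nu$ if $f_*\mu = \nu$. It is an \emph{isomorphism} if moreover some code $e$, its inverse, satisfies $\bar e(\bar f(x)) = x$ almost everywhere.

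Entropy is measured in bits, and $\eta(p)$ is the entropy of a coin with bias $p$. A process $Y$ over a finite alphabet has entropy $h(Y) = \inf_n \frac1n H(Y_{[0,n)})$. In general, $h(\mu)$ is the supremum of $h(f_*\mu)$ over all finite codes. Recall that $H(Y_{[0,n)} \mid Y_{[-m,0)})$ decreases to $nh(Y)$ as $m \to \infty$, and that $H(Y_F) \geq |F|h(Y)$ for finite $F \subseteq \Z$. If $Y$ and $Z$ are jointly stationary over a finite alphabet $B$ and $\delta = \Prob(Y_0 \neq Z_0)$, then Fano's inequality gives
\begin{equation}
\label{eq:fano}
|h(Y) - h(Z)| \leq \eta(\delta) + \delta \log |B|.
\end{equation}

\subsection{Ornstein theory}
A \emph{joining} of two processes is a shift-invariant coupling. For distributions on $B^n$ with $B$ finite, let $d_n$ be the least expected fraction of disagreeing positions over all couplings. This metric is convex and bounded by the total variation distance. For processes $\rho,\nu$ over $B$, the limit $\bar d(\rho,\nu) = \lim_n d_n(\rho^{(n)},\nu^{(n)})$ is a metric, and it equals the minimum of $\lambda(y_0 \neq z_0)$ over all joinings $\lambda$. For $Y$ with law $\rho$ we set
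\[
v_{n,m}(\rho) = \mathbb{E}\, d_n\big(\operatorname{Law}(Y_{[0,n)} \mid Y_{[-m,0)}),\ \rho^{(n)}\big).
\]

A \emph{B-process} is a process of finite entropy that is a factor of an i.i.d.~process, whose entropy may be infinite.

\begin{fact}[\name{Ornstein} \cite{ornsteinbook}, \name{Ornstein} and \name{Weiss} \cite{ornsteinweiss}]
\label{fact:ornstein}
B-processes of equal entropy are isomorphic. A process $\nu$ over a finite alphabet is a B-process iff it is very weak Bernoulli, i.e.~$\inf_n \sup_m v_{n,m}(\nu) = 0$.
\end{fact}

A factor map $f$ from $\mu$ to $\nu$ yields a joining, the law of $(x,\bar f(x))$. We use the theorems of Sinai and Ornstein in the form due to \name{Burton} and \name{Rothstein} \cite{burton}; see \cite[Chapter 7]{rudolph} and \cite{bks}.

\begin{fact}
\label{fact:residual}
Let $\mu$ be ergodic and $\nu$ a B-process with $h(\mu) = h(\nu) > 0$. The joinings given by factor maps from $\mu$ to $\nu$ are weakly dense among the ergodic joinings of $\mu$ and $\nu$. If $\mu$ is a B-process, the same holds for the joinings given by isomorphisms.
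\end{fact}

Weak convergence of joinings is equivalent to convergence on all measurable rectangles. Hence Fact \ref{fact:residual} depends only on the isomorphism types of $\mu$ and $\nu$, and not on their alphabets.

\subsection{Computability}
A name of a process specifies the alphabet and approximates the measures of all cylinders to any precision. Given $\mu$, a name of a code $f$ is a sequence of finite codes $f_k$ with $\mu(f_k \neq f|k) \leq 2^{-k}$. An object is \emph{computable} if it has a computable name. The entropy of a computable process over a finite alphabet is \emph{right-c.e.}, i.e.~the limit of a computable decreasing sequence of rationals.

For problems $P$ and $Q$, we write $P \leqW Q$ if $P$ can be solved by a computation making exactly one call to $Q$. The problem $\lim$ of finding the limit of a convergent sequence in $\N^\N$ is equivalent to finding limits of real sequences. It is also equivalent to finding the characteristic function of a subset of $\N$ from an enumeration of it \cite{handbook}.

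Let $\mu$ be computable. A Martin-L\"of test is a uniformly effectively open sequence $(U_j)$ with $\mu(U_j) \leq 2^{-j}$, and $\mlr_\mu$ is the set of points outside $\bigcap_j U_j$ for all tests. We fix an optimal test $(U_j)$: for each test $(V_j)$ there is an $a$ with $V_{j+a} \subseteq U_j$ for all $j$. A map on $\mlr_\mu$ is \emph{layerwise computable} if its value at $x$ can be computed from $x$ and any $j$ with $x \notin U_j$.

\begin{defi}
Computable processes $\mu$ and $\nu$ are \emph{layerwise computably isomorphic} if there is a measure-preserving, shift-commuting bijection $\mlr_\mu \to \mlr_\nu$ that is layerwise computable in both directions.
\end{defi}

The next lemma adapts results of \cite{hoyrup1,hoyrup2} to codes.

\begin{lem}
\label{lemma:layerwise}
Let $\mu$ and $\nu$ be computable processes.
\begin{enumerate}
\item If $f$ is a computable factor map from $\mu$ to $\nu$, then $\bar f$ agrees almost everywhere with a layerwise computable, shift-commuting map $\Phi : \mlr_\mu \to \mlr_\nu$.
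\item If $f$ moreover has a computable inverse, then $\mu$ and $\nu$ are layerwise computably isomorphic.
\item A layerwise computable code into a finite alphabet is computable.
\end{enumerate}
\begin{proof}
(1) Let $V_j$ be the set of all $x$ with $f_{k+1}(S^ix)|k \neq f_k(S^ix)$ for some $k \geq j$ and $|i| \leq k$. Then $\mu(V_j) \leq \sum_{k \geq j}(2k+1)2^{1-k}$, so a computable subsequence of $(V_j)$ is a test. Put $\Phi(x)_i = \lim_k f_k(S^ix)$. For $x \notin V_j$ and $k \geq \max\{j,|i|\}$ we have $\Phi(x)_i|k = f_k(S^ix)$. Thus $\Phi$ is defined on $\mlr_\mu$ and layerwise computable. It commutes with the shift and agrees with $\bar f$ almost everywhere.

If $(W_j)$ is a test for $\nu$, then the sets $V_j \cup \Phi^{-1}(W_j)$ are uniformly effectively open and have measure at most $\mu(V_j) + 2^{-j}$. So $\Phi$ preserves randomness.

(2) Let $\Psi$ and $V'_j$ be obtained in the same way from the inverse. The set $K_j = \{x \notin V_j \mid \Phi(x) \notin V'_j\}$ is effectively closed, and $\Psi \circ \Phi$ is computable on it. The points of $K_j$ at which $\Psi(\Phi(x))$ and $x$ differ in a given place form an effectively closed null set, which contains no random point. Each random point lies in some $K_j$, so $\Psi \circ \Phi$ is the identity on $\mlr_\mu$. The other composition is symmetric.

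(3) Run the algorithm with advice $j$ until it has been seen to halt on a clopen set of measure greater than $1 - 2^{1-j}$. Use a default value elsewhere. The resulting finite code errs with probability at most $3 \cdot 2^{-j}$.
\end{proof}
\end{lem}

\section{Computing isomorphisms from the entropy}
\label{sec:positive}
A finite code $\pi$ has \emph{full entropy} for $\mu$ if $h(\pi_*\mu) = h(\mu)$. Over a finite alphabet, $x \mapsto x_0$ is such a code.

\begin{lem}
\label{lemma:entropy}
Given $\mu$, $h(\mu)$, a finite code $\pi$ of full entropy and a code $f$ into a finite alphabet, we can compute $h(f_*\mu)$.
\begin{proof}
By \eqref{eq:fano} we may assume that $f$ is finite. Let $Y = \bar f(x)$ and $Z = \bar\pi(x)$. The numbers $\frac1n H(Y_{[0,n)})$ approximate $h(Y)$ from above. The pair $(Y,Z)$ has entropy $h(\mu)$, and $H(Z_{[0,n)} \mid Y_{[0,n)})$ is subadditive in $n$. Hence
\[
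h(\mu) - h(Y) = \inf_n \tfrac1n H(Z_{[0,n)} \mid Y_{[0,n)}),
\]
which approximates $h(Y)$ from below.
\end{proof}
\end{lem}

We next need a way to confirm in finite time that a $\bar d$-distance is small. We extract it from Ornstein's proof that very weak Bernoulli processes are finitely determined. For processes $\rho,\nu$ over the same finite alphabet, and $Y$ with law $\rho$, let
\begin{align*}
u_{n,m}(\rho) &= v_{n,m}(\rho) + \sqrt{H(Y_{[0,n)} \mid Y_{[-m,0)}) - nh(\rho)},\\
D(\rho,\nu) &= \inf_{n,m} \big(u_{n,m}(\rho) + u_{n,m}(\nu) + d_n(\rho^{(n)},\nu^{(n)})\big).
\end{align*}

\begin{lem}
\label{lemma:certificate}
The function $D$ has the following properties.
\begin{enumerate}
\item $\bar d(\rho,\nu) \leq D(\rho,\nu)$.
\item Given $\rho$, $\nu$, their entropies and a rational $\varepsilon$, we can semidecide whether $D(\rho,\nu) < \varepsilon$.
\item If $\nu$ is a B-process, $\rho_j \to \nu$ weakly and $h(\rho_j) \to h(\nu)$, then $D(\rho_j,\nu) \to 0$.
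\end{enumerate}
\begin{proof}
(1) We first show $v_{n,m'}(\rho) \leq u_{n,m}(\rho)$ for all $m'$. For $m' \leq m$, convexity gives $v_{n,m'}(\rho) \leq v_{n,m}(\rho)$. For $m' > m$, compare the conditional laws of $Y_{[0,n)}$ given $Y_{[-m',0)}$ and given $Y_{[-m,0)}$. By the inequalities of Pinsker and Jensen, their expected total variation distance is at most
\[
\sqrt{H(Y_{[0,n)} \mid Y_{[-m,0)}) - H(Y_{[0,n)} \mid Y_{[-m',0)})}.
\]
The subtracted term is at least $nh(\rho)$, so the triangle inequality gives the claim.

Now couple $\rho^{(kn)}$ and $\nu^{(kn)}$ one block of length $n$ at a time. Given the first $j$ blocks on both sides, use an optimal coupling of the two conditional laws of the next block. The expected fraction of disagreements in that block is at most $v_{n,jn}(\rho) + d_n(\rho^{(n)},\nu^{(n)}) + v_{n,jn}(\nu)$. Apply the claim, average over $j < k$ and let $k \to \infty$.

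(2) Each term of the infimum is a computable function of the two entropies and finitely many cylinder measures. Conditioning on a word of very small or zero probability is harmless, since its contribution to $v_{n,m}$ is bounded by that probability.

(3) Each term is continuous in the same data, so $\limsup_j D(\rho_j,\nu) \leq D(\nu,\nu)$. The square root in $u_{n,m}(\nu)$ tends to $0$ as $m \to \infty$, so $D(\nu,\nu) = 0$ by Fact \ref{fact:ornstein}.
\end{proof}
\end{lem}

\begin{lem}
\label{lemma:correction}
Let $\mu$ be ergodic and $\nu$ a B-process over a finite alphabet with $h(\mu) = h(\nu) > 0$. If $f$ is a finite code with $\bar d(f_*\mu,\nu) < \varepsilon$, then there is a factor map $g$ from $\mu$ to $\nu$ with $d_\mu(f,g) < \varepsilon$. If $\mu$ is a B-process, $g$ can be chosen to be an isomorphism.
\begin{proof}
Lift an optimal joining of $f_*\mu$ and $\nu$ to a joining $\lambda$ of $\mu$ and $\nu$, relatively independently over $f_*\mu$. Then $\lambda(f(x) \neq y_0) < \varepsilon$. As $\mu$ and $\nu$ are ergodic, almost all ergodic components of $\lambda$ are joinings of them. So we may take $\lambda$ to be ergodic. The set $\{f(x) \neq y_0\}$ is clopen, hence the inequality is a weakly open condition on $\lambda$. Now apply Fact \ref{fact:residual}.
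\end{proof}
\end{lem}

\begin{thm}
\label{theo:positive}
Suppose we are given an ergodic process $\mu$ with a finite code of full entropy, a B-process $\nu$ over a finite alphabet, and the number $h(\mu) = h(\nu) > 0$. Then we can compute a factor map from $\mu$ to $\nu$. If $\mu$ is promised to be a B-process, we can compute an isomorphism and its inverse.
\begin{proof}
Let $\mu$ be a B-process. For $k = 0,1,\ldots$ in turn, we search for a rational $\varepsilon_k \in (0,\frac12]$ and finite codes $f_k$ and $e_k$, the latter of radius $r_k$, such that:
\begin{enumerate}
\item $D((f_k)_*\mu,\nu) < \varepsilon_k$,
\item if $k > 0$, then $d_\mu(f_{k-1},f_k) < \varepsilon_{k-1}$ and $\varepsilon_k \leq \varepsilon_{k-1}/2$,
\item $\mu\big(e_k(\bar f_k(x)) \neq x_0|k\big) + 2(2r_k+1)\varepsilon_k < 2^{-k}$.
\end{enumerate}
These conditions are semidecidable by Lemmas \ref{lemma:entropy} and \ref{lemma:certificate}.

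To see that the search succeeds, take an isomorphism $g$ from $\mu$ to $\nu$. If $k > 0$, we can ensure $d_\mu(f_{k-1},g) < \varepsilon_{k-1}$ by (1) for $k-1$ and Lemmas \ref{lemma:certificate} and \ref{lemma:correction}. As $x_0|k$ is a measurable function of $\bar g(x)$, some finite code $e_k$ satisfies $\mu(e_k(\bar g(x)) \neq x_0|k) < 2^{-k-1}$. Choose $\varepsilon_k$ small enough for (2) and for $2(2r_k+1)\varepsilon_k < 2^{-k-1}$. When finite codes $f$ tend to $g$, the processes $f_*\mu$ tend to $\nu$ weakly and, by \eqref{eq:fano}, in entropy. By Lemma \ref{lemma:certificate}(3), every finite code close enough to $g$ can thus serve as $f_k$.

By (2), the $f_k$ converge to a code $f$ with $d_\mu(f_k,f) \leq 2\varepsilon_k \leq 2^{-k}$, so they form a name of $f$. By (1) we have $\bar d(f_*\mu,\nu) \leq 3\varepsilon_k$ for all $k$, hence $f_*\mu = \nu$. By (3) we have $\mu(e_k(\bar f(x)) \neq x_0|k) < 2^{-k}$. The Borel--Cantelli lemma shows that the $e_k$ converge $\nu$-almost everywhere to a code $e$ with $e(\bar f(x)) = x_0$ almost everywhere. So $e$ is the inverse of $f$, and $(e_k)$ is a name of it.

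If $\mu$ is only ergodic, we omit $e_k$ and (3), and let $g$ be a factor map.
\end{proof}
\end{thm}

In the rest of this section and in the next, alphabets are finite. Combining Theorem \ref{theo:positive} with Lemma \ref{lemma:layerwise} gives:

\begin{cor}
\label{corr:ornstein}
Computable B-processes with the same computable positive entropy are layerwise computably isomorphic.
\end{cor}

From a real $a \in [0,\log|A|]$ we can compute an i.i.d.~process $\beta_a$ over $A$ with entropy $a$. Indeed, entropy increases strictly along the segment from a point mass to the uniform distribution.

\begin{cor}
\label{corr:sinai}
Given an ergodic process $\mu$, a B-process $\nu$ and their entropies $h(\mu) \geq h(\nu) > 0$, we can compute a factor map from $\mu$ to $\nu$.
\begin{proof}
Apply Theorem \ref{theo:positive} to $\mu$ and $\nu \times \beta_{h(\mu)-h(\nu)}$, and project.
\end{proof}
\end{cor}

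\begin{cor}
\label{corr:factor}
For a computable process $\nu$ of positive entropy, the following are equivalent:
\begin{enumerate}
\item $\nu$ is a B-process and $h(\nu)$ is computable.
\item $\nu$ is layerwise computably isomorphic to a computable i.i.d.~process.
\item $\nu$ is the image of a computable i.i.d.~process under a layerwise computable code.
\end{enumerate}
\begin{proof}
Corollary \ref{corr:ornstein} shows that (1) implies (2), which implies (3). Lemmas \ref{lemma:layerwise}(3) and \ref{lemma:entropy} show that (3) implies (1).
\end{proof}
\end{cor}

For finitary codes, the analogue of the implication from (3) to (2) is false \cite{gabor}.

\section{The degree of the isomorphism problem}
\label{sec:degree}
We now show that the entropy cannot be removed from the input of Theorem \ref{theo:positive}. The following is our stationary version of the insertions in \cite{pfd}.

\begin{defi}
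Let $X$ be a process over $A$ with law $\mu$, let $w = w_0\ldots w_{L-1} \in A^L$ and $0 < p < 1$. Mark each integer with probability $p$, independently of each other and of $X$. Let $\tau_i$ be the least $j \geq 0$ such that $i-j$ is marked. Put $Y_i = w_{\tau_i}$ if $\tau_i < L$, and $Y_i = X_i$ otherwise. The law of $Y$ is denoted by $\ins(\mu,w,p)$.
\end{defi}

Note that $Y$ is a finite coding of $X$ and the marks, and that $\Prob(Y_0 \neq X_0) \leq Lp$.

\begin{lem}
\label{lemma:insertion}
Let $\mu$ be ergodic and $c > 0$. Let $z \in A^\N$ be a sequence in which every word $u$ has frequency $\mu[u]$. For $L > c$ put $\rho_L = \ins(\mu,z_{[0,L)},c/L)$. Then, as $L \to \infty$:
\begin{enumerate}
\item $\rho_L \to \mu$ weakly,
\item $h(g_*\rho_L) \to e^{-c}h(g_*\mu)$ for every finite code $g$.
\end{enumerate}
\begin{proof}
Write $p = c/L$.

(1) Fix a word $u$ of length $m$. Except on an event of probability at most $2mp$, there is no mark in $[1,m)$ and $\tau_0 \notin (L-m,L)$. In that case $Y_{[0,m)}$ equals $X_{[0,m)}$ if $\tau_0 \geq L$, and $z_{[\tau_0,\tau_0+m)}$ otherwise. With $a_j = \mathbf{1}[z_{[j,j+m)} = u] - \mu[u]$ we obtain
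\[
|\rho_L[u] - \mu[u]| \leq 2mp + \Big|\sum_{j<L} p(1-p)^j a_j\Big| \leq 2mp + p\max_{J \leq L}\Big|\sum_{j<J} a_j\Big|,
\]
using summation by parts. The maximum is $o(L)$ by the choice of $z$.

(2) Let $g : A^\Z \to B$ have radius $r$. Put $G = \bar g(X)$ and $G' = \bar g(Y)$, and let $M$ be the process of marks. Call a position $j$ \emph{kept} if $\tau_j \geq L$. Let $I$ be the set of $i \in [0,n)$ such that all of $[i-r,i+r]$ is kept. Let $K$ be the set of $i \in [0,n)$ such that some but not all of this window is kept. Both sets are determined by $M$. On $I$ we have $G'_i = G_i$, and on $[0,n) \setminus (I \cup K)$ the value $G'_i$ is determined by $M$.

We have $\mathbb{E}|I| = n(1-p)^{L+2r}$. Of two adjacent positions, exactly one is kept with probability at most $2p$, so $\mathbb{E}|K| \leq 4rpn$. If a maximal interval of $I$ ends at $i < n-1$, then $i+r+1$ is marked. So the expected number of these intervals is at most $1 + np$.

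Fix $\varepsilon > 0$ and choose $C$ with $H(G_{[0,m)}) \leq m(h(G)+\varepsilon) + C$ for all $m$. If a fixed set $F$ is a union of $q$ disjoint intervals, then
\[
|F|\,h(G) \leq H(G_F) \leq |F|(h(G)+\varepsilon) + qC.
\]
As $X$ is independent of $M$, we may apply this to $F = I$ conditionally on $M$. Thus
\[
\mathbb{E}|I|\,h(G) \leq H(G'_{[0,n)} \mid M) \leq \mathbb{E}|I|(h(G)+\varepsilon) + (1+np)C + 4rpn\log|B|.
\]
The block $G'_{[0,n)}$ depends on at most $n+L+2r$ coordinates of $M$. Removing the conditioning therefore raises the entropy by at most $(n+L+2r)\eta(p)$. Dividing by $n$ and letting $n \to \infty$ gives
\[
0 \leq h(G') - (1-p)^{L+2r}h(G) \leq \varepsilon + pC + 4rp\log|B| + \eta(p).
\]
Finally let $L \to \infty$, and then $\varepsilon \to 0$.
\end{proof}
\end{lem}

So an insertion can be almost invisible in the cylinder measures while it scales the entropy of every finite coding by the same factor.

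\begin{thm}
\label{theo:ratio}
Suppose we are given a strictly decreasing sequence of rationals $(h_k)$ with limit $h$, and a rational $a$ with $0 < a < h$. Then we can compute a B-process $\mu$ of entropy $h$ with the following property. From the same data and any code $f$ into a finite alphabet, we can compute the ratio $h(f_*\mu)/h$.
\begin{proof}
Choose $A$ with $\log|A| > h_0$, and list all finite codes on $A^\Z$ as $g_0,g_1,\ldots$. We build processes $\mu_k$ over $A$ with $h_{k+1} < h(\mu_k) < h_k$. Each is presented as a finite coding of an i.i.d.~process with finitely many symbols and rational probabilities. Thus $\mu_k$ is ergodic, and by Lemma \ref{lemma:entropy} we can compute $h(\mu_k)$ and $\theta_k(g) := h(g_*\mu_k)/h(\mu_k)$ for finite $g$.

Let $\mu_0$ be a suitable i.i.d.~process. Given $\mu_k$, search for a rational $c_k > 0$ and a word $w$ with $|w| > c_k$ such that $\mu_{k+1} := \ins(\mu_k,w,c_k/|w|)$ satisfies:
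\begin{enumerate}
\item $h_{k+2} < h(\mu_{k+1}) < h_{k+1}$ and $c_k < \ln(h_k/h_{k+2})$,
\item $|\mu_{k+1}[u] - \mu_k[u]| < 2^{-k}$ for all words $u$ with $|u| \leq k$,
\item $|\theta_{k+1}(g_j) - \theta_k(g_j)| < 2^{-k}$ for all $j \leq k$.
\end{enumerate}
These conditions are semidecidable. To meet them, pick $c_k$ with $h_{k+2} < e^{-c_k}h(\mu_k) < h_{k+1}$. This implies $0 < c_k < \ln(h_k/h_{k+2})$. By the ergodic theorem there is a sequence $z$ as in Lemma \ref{lemma:insertion}, and any sufficiently long prefix of it can serve as $w$.

Carry out all insertions on one probability space with independent marks, obtaining processes $X^k$ with laws $\mu_k$. Then
\[
\sum_k \Prob(X^{k+1}_0 \neq X^k_0) \leq \sum_k c_k \leq \ln(h_0h_1/h^2) < \infty.
\]
So almost surely each coordinate changes only finitely often. The limit $X$ is a stationary coding of the i.i.d.~process consisting of $X^0$ and all the marks. Hence its law $\mu$ is a B-process. The $\mu_k$ converge weakly to $\mu$, and (2) lets us compute $\mu$.

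By \eqref{eq:fano}, $h(g_*\mu_k) \to h(g_*\mu)$ for each finite code $g$. In particular $h(\mu) = h$ and $\theta_k(g) \to h(g_*\mu)/h$. By (3) we can compute this limit. For an arbitrary code we use a name of it, \eqref{eq:fano} and the bound $h > a$.
\end{proof}
\end{thm}

\begin{cor}
\label{corr:nofactor}
For each right-c.e.~real $h > 0$ there is a computable B-process $\mu$ of entropy $h$ such that every name of a factor map from $\mu$ to a non-constant i.i.d.~process computes $h$. If $h$ is not computable, no such factor map is layerwise computable.
\begin{proof}
Take $\mu$ from Theorem \ref{theo:ratio}. If $f_*\mu$ is i.i.d., then $h(f_*\mu)$ is the entropy of a single symbol, which we can compute from $f$. It is positive, and dividing it by $h(f_*\mu)/h$ gives $h$. The last claim follows by Lemma \ref{lemma:layerwise}(3).
\end{proof}
\end{cor}

In particular, the positive entropies of computable B-processes are exactly the positive right-c.e.~reals.

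\begin{cor}
\label{corr:dichotomy}
Let $h > 0$ be right-c.e. An oracle computes an isomorphism between any two computable B-processes of entropy $h$ iff it computes $h$. These processes are all layerwise computably isomorphic iff $h$ is computable.
\begin{proof}
Sufficiency is Theorem \ref{theo:positive} and Corollary \ref{corr:ornstein}. For necessity, take $\mu$ from Corollary \ref{corr:nofactor}, a rational $0 < a < h$, and a computable B-process $\mu'$ of entropy $h-a$. Then $\mu' \times \beta_a$ is a computable B-process of entropy $h$. Any isomorphism from $\mu$ to it, followed by the projection, is a factor map from $\mu$ to $\beta_a$.
\end{proof}
\end{cor}

\begin{defi}
The problem $\orn$ takes two B-processes of equal positive entropy and returns a name of an isomorphism. The problem $\sinai$ takes an ergodic process of entropy at least $1$ and returns a name of a factor map to the fair coin process.
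\end{defi}

\begin{cor}
$\orn \equivW \sinai \equivW \lim$.
\begin{proof}
One call to $\lim$ provides the entropy. Theorem \ref{theo:positive} and Corollary \ref{corr:sinai} then give the upper bounds.

Conversely, let $(E_k)$ be an enumeration of $E \subseteq \N$ by increasing finite sets, and put $h_k = 3 + 2^{-k} - \sum_{n \in E_k} 4^{-n-1}$. The limit $h$ exceeds $2$, and we can decide $E$ from it. Apply Theorem \ref{theo:ratio} to $(h_k)$ and to $(h_k-1)$, obtaining $\mu$ and $\mu'$. We get a factor map $f$ from $\mu$ to the fair coin either by calling $\sinai$ on $\mu$, or by calling $\orn$ on $\mu$ and the product of $\mu'$ with the fair coin. From $f$ we compute $h(f_*\mu)/h = 1/h$.
\end{proof}
\end{cor}

\section{Examples of layerwise computable isomorphisms}
\subsection{Hidden Markov and finitely dependent processes}
A function of a computable finite-state mixing Markov chain is a B-process \cite{friedman}, and its entropy is computable by Lemma \ref{lemma:entropy}. A $k$-dependent process $Y$ over a finite alphabet satisfies $v_{n,m} \leq k/n$ and
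\[
\tfrac{1}{n+k}H(Y_{[0,n)}) \leq h(Y) \leq \tfrac1n H(Y_{[0,n)}).
\]
So if it is computable, it too is a B-process with computable entropy. By Corollary \ref{corr:factor}, all non-constant processes of these two kinds are layerwise computably isomorphic to computable i.i.d.~processes.

\subsection{Renewal processes}
A \emph{renewal process} is a stationary binary process in which the gaps between successive $1$'s are i.i.d., with some law $(p_n)_{n \geq 1}$ of finite mean. It is aperiodic if $\gcd\{n \mid p_n > 0\} = 1$. This example shows that the information about the layer can be indispensable.

\begin{prop}
A computable non-constant aperiodic renewal process $\nu$ is layerwise computably isomorphic to a computable i.i.d.~process $\beta$. If the gap law has no exponentially decaying tail, then no factor map from $\beta$ to $\nu$ is continuous on $\mlr_\beta$.
\begin{proof}
The time since the last $1$ is a positive recurrent aperiodic Markov chain. It converges to equilibrium in total variation from every state, so $\nu$ is very weak Bernoulli. The $p_n$ and the mean $\sum_n np_n = 1/\nu[1]$ are computable. Since $p_n\log(1/p_n) \leq np_n + 2^{1-n}$, the entropy $h(\nu) = \nu[1]\sum_n p_n\log(1/p_n)$ is computable as well. Now Corollary \ref{corr:factor} applies.

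A factor map continuous on $\mlr_\beta$ equals $1$ almost everywhere on some cylinder of positive measure. Sufficiently spaced translates of that cylinder are independent. Hence $\nu[0^n]$ decays exponentially, and so does the tail of the gap law.
\end{proof}
\end{prop}

\subsection{Automorphisms of tori}
Let $T$ be an ergodic automorphism of $\mathbb{R}^d/\Z^d$, not necessarily hyperbolic. Let $b(x) \in \{0,1\}^\N$ interleave the binary expansions of the coordinates of $x$. We identify $T$ with the law $\mu_T$ of $(b(T^ix))_{i \in \Z}$ under Lebesgue measure. This identification is computable in both directions on random points.

\begin{prop}
The process $\mu_T$ is layerwise computably isomorphic to a computable i.i.d.~process over a finite alphabet.
\begin{proof}
Cylinders correspond to finite unions of rational polytopes, so $\mu_T$ is computable. It is a B-process by the theorem of \name{Katznelson} \cite{katznelson}. Its entropy is the sum of $\log|\lambda|$ over the eigenvalues of $T$ with $|\lambda| > 1$, which is positive and computable. \name{Bowen} \cite{bowen} showed that $T$ is entropy-expansive, and that every finite Borel partition of sufficiently small diameter consequently attains the entropy. So $y \mapsto y_0|k$ is a finite code of full entropy for large $k$. Apply Theorem \ref{theo:positive} and Lemma \ref{lemma:layerwise}.
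\end{proof}
\end{prop}

\section{Non-uniform computability}
Every layerwise computable map is Weihrauch reducible to closed choice $\CN$, that is, computable with finitely many mind changes. The hitting times in \cite{pfd} show that the converse fails. Section \ref{sec:degree} thus leaves room for isomorphisms $\Phi \leqW \CN$. Any such map satisfies $\Phi(x) \leqT x$, and we shall exclude even this.

This time the inserted block is spread over many short intervals. The length of the intervals is set by the result of a computation, and the length of the block by the time at which we see that result.

Let $(\varphi_n)$ be the standard list of partial computable functions. Enumerate the pairs $(n,s)$ with $\varphi_n(n) = s$ without repetition and at most one per stage, with $(n,s)$ appearing only at a stage $t \geq n+s+3$. Call such a stage \emph{active}, and put $\ell_t = 3^s$ and $P_t = 3^{n+s+3}$. Let $A = \{0,1,2,3\}$. Compute a de Bruijn sequence $z^t \in A^\N$: it has period $4^t$, and each word of length $t$ starts exactly once per period.

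For each active stage $t$, independently mark each integer with probability $p_t = 64^{-t}$. Let $\tau^t_i$ be the distance from $i$ back to the latest of these marks, as before. We say that $t$ \emph{claims} position $i$ if $(\tau^t_i \bmod P_t) < \ell_t$. Let $U$ be a further independent i.i.d.~process, uniform on $A$. Put $X_i = z^t(\tau^t_i)$ for the least $t$ claiming $i$, and $X_i = U_i$ if no stage claims $i$. Let $\kappa$ be the law of $X$.

\begin{lem}
\label{lemma:kappa}
The process $\kappa$ is a computable B-process with $h(\kappa) > 1$.
\begin{proof}
It is a stationary coding of an i.i.d.~process by construction. Let $t$ be active with pair $(n,s)$, and put $N = 4^tP_t \leq 12^t$. The residue $\tau^t_0 \bmod N$ takes the value $j$ with probability proportional to $(1-p_t)^j$. So its law is within $Np_t$ of uniform in total variation, and each value has probability at most $2/N$. In particular, $t$ claims $0$ with probability at most $2 \cdot 3^{-n-3}$. These bounds sum to at most $\frac19$. Conditioning on all marks gives $h(\kappa) \geq \frac89\log 4 > 1$.

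Let $X^t$ be defined like $X$, using only the stages up to $t$. Then $\Prob(X^t_0 \neq X_0) \to 0$. The law of $X^t$ is computable uniformly in $t$, since the residues used at each stage form a finite Markov chain with explicit rational probabilities.

For active $t$, let $U'$ be the result of overwriting $U$ as stage $t$ alone prescribes. Then $X^t$ arises from $X^{t-1}$ by using $U'$ in place of $U$, and $U'$ is independent of the marks of earlier stages. Suppose that $\tau^t_0 \bmod N$ were exactly uniform and that stage $t$ had no mark in $[1,t)$. As $P_t$ and $4^t$ are coprime, the word $(z^t(\tau^t_i))_{0 \leq i < t}$ would be uniform and independent of the set of positions in $[0,t)$ claimed by $t$. So $U'_{[0,t)}$ would be uniform. Therefore the laws of $X^t_{[0,t)}$ and $X^{t-1}_{[0,t)}$ differ by at most $(N+t)p_t \leq 2^{-t}$ in total variation, and $\kappa$ is computable.
\end{proof}
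\end{lem}

By Sinai's theorem there are factor maps from $\kappa$ to the fair coin process.

\begin{thm}
\label{theo:nonuniform}
If $f$ is a factor map from $\kappa$ to the fair coin process, then $\bar f(x) \not\leqT x$ for $\kappa$-almost all $x$.
\begin{proof}
Suppose not. Then for some Turing functional $\Gamma$ the set $G = \{x \mid \Gamma^x = \bar f(x)\}$ has positive measure. By martingale convergence there is a cylinder $C$ with $\kappa(C \setminus G) < \kappa(C)/4$. Fix a rational $0 < \varepsilon < \kappa(C)/8$, and put $Y = \bar f(X)$. We use below that $\eta(p_t) \leq 8^{-t}$.

\emph{Choosing a stage.} We define a computable function $\psi$. On input $n$, pick $k$ with $12 \cdot 3^{n+3}2^{-k} < \varepsilon$. Let $Q_i = X_i$ if some stage $t \leq k$ claims $i$, and $Q_i = *$ otherwise. The process $Q$ is a coding of the marks of the active stages up to $k$. So it is ergodic, its law is computable from $k$, and $h(Q) \leq \sum_{t \geq 3} 8^{-t} < \frac1{100}$.

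Search for $s \geq k$ and a finite code $g : A^\Z \to \{0,1\}$ such that, with $\ell = 3^s$ and $m = 2 \cdot 3^{n+s+3}$:
\begin{enumerate}
\item $g$ has radius at most $\ell/40$,
\item some set $\Lambda$ of at most $2^{\ell/100}$ words satisfies $\Prob(Q_{[0,\ell)} \in \Lambda) > 1-\varepsilon$,
\item the set of $x \in C$ such that $\Gamma^x$ converges on $[0,m)$ and differs there from $\bar g(x)$ in fewer than $\ell/5$ places has measure greater than $\frac34\kappa(C)$.
\end{enumerate}
Let $\psi(n)$ be the first $s$ found. The conditions are semidecidable. If we fix $g$ with $d_\kappa(f,g) < 3^{-n-3}/10$, they hold for all large $s$. For (2) this is the Shannon--McMillan theorem. For (3) it follows from the ergodic theorem and $\kappa(C \cap G) > \frac34\kappa(C)$. Hence $\psi$ is total.

Now let $n$ be an index of $\psi$, and let $k,Q,s,\ell,m,g,\Lambda$ be the data found on input $n$. Then $\varphi_n(n) = s$. So $(n,s)$ appears at a stage $t > k$, with $\ell_t = \ell$ and $2P_t = m$. Let $E_0$ be the event that $Y$ and $\bar g(X)$ differ in fewer than $\ell/5$ places of $[0,m)$. By (3) and the choice of $C$,
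\begin{equation}
\label{eq:lower}
\Prob(E_0) > \kappa(C)/2 > 4\varepsilon.
\end{equation}

\emph{Predicting the output.} Let $Z$ be the joint process of the marks of the active stages in $(k,t]$. It is independent of $Q$, and $h(Z) \leq 2^{-k}$. Let $I$ be the first interval of length $\ell$ in $[0,m)$ that is entirely claimed by $t$, if there is one. It is determined by $Z$. It exists whenever stage $t$ has no mark in $[1,m)$, so it fails to exist with probability at most $mp_t \leq 2^{-t} < \varepsilon$. By independence and stationarity, the probability that $I$ exists and $Q_I \notin \Lambda$ is less than $\varepsilon$.

Every position in $I$ is claimed by a stage up to $t$. Hence $X_I = \xi(Q_I,Z)$, where $\xi(q,Z)$ fills the stars of $q$ with the symbols prescribed by the stages in $(k,t]$. For $q \in \Lambda$, let $y(q,Z) \in \{0,1\}^I$ result from applying $g$ along $\xi(q,Z)$, writing $0$ wherever the window of $g$ leaves $I$. By (1) there are at most $\ell/20$ such places.

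Let $E$ be the event that $I$ exists and $Y_I$ is within Hamming distance $\ell/4$ of $y(q,Z)$ for some $q \in \Lambda$. Since $\ell/5 + \ell/20 = \ell/4$, we have
\begin{equation}
\label{eq:upper}
\Prob(E_0) \leq \Prob(E) + 2\varepsilon.
\end{equation}

\emph{Bounding the chance of success.} The event $E$ depends only on $Y_{[0,m)}$ and $Z$. Let $\Prob'$ be the product of their laws. As $Y$ is a fair coin process, Hoeffding's inequality gives
\[
\Prob'(E) \leq 2^{\ell/100}e^{-\ell/8} \leq 2^{-\ell/6}.
\]
The processes $Y$ and $Z$ are jointly stationary. By subadditivity and the addition formula for entropy,
\[
\tfrac1m H(Y_{[0,m)} \mid Z) \geq \lim_j \tfrac1j H(Y_{[0,j)} \mid Z) = h(Y,Z) - h(Z) \geq 1 - 2^{-k}.
\]
So the mutual information of $Y_{[0,m)}$ and $Z$ is at most $m2^{-k}$. It is the relative entropy of their joint law with respect to $\Prob'$. Passing to the partition into $E$ and its complement, we see that it is at least $\Prob(E)\ell/6 - 1$. Therefore
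\[
\Prob(E) \leq \frac{6(m2^{-k}+1)}{\ell} \leq 12 \cdot 3^{n+3}2^{-k} + 6 \cdot 2^{-k} < 2\varepsilon.
\]
With \eqref{eq:upper} this gives $\Prob(E_0) < 4\varepsilon$, contradicting \eqref{eq:lower}.
\end{proof}
\end{thm}

\begin{cor}
There are computable B-processes $\kappa$ and $\nu$ over finite alphabets and of equal entropy such that every isomorphism $f$ from $\kappa$ to $\nu$ satisfies $\bar f(x) \not\leqT x$ almost everywhere. In particular, no restriction of $\bar f$ to a set of positive measure is Weihrauch reducible to $\CN$.
\begin{proof}
By Lemma \ref{lemma:kappa}, $h(\kappa)-1$ is positive and right-c.e. Theorem \ref{theo:ratio} provides a computable B-process of that entropy. Let $\nu$ be its product with the fair coin process, and apply Theorem \ref{theo:nonuniform} to $f$ followed by the projection onto the coin.
\end{proof}
\end{cor}

\end{document}
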